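\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[Colorful orthogonal stars from a fixed point]{Colorful orthogonal star transversals from a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Sandoval and Olvera-Sampieri recently proved a colorful form of a theorem of Kaiser and Rabinovich: given $\lfloor\log_2d\rfloor+2$ finite families of compact connected sets in $\R^d$, if each rainbow choice is met by one axis-parallel hyperplane, then one of the families is met by $d$ hyperplanes, one in each coordinate direction. Their argument passes through a new KKMS theorem for polytopes and a parameter called rainbow pushability.

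We prove the same statement in less than a page, using only Brouwer's fixed point theorem and the inequality $p(1-p)\le1/4$. Separately, we show that the method also gives a short proof of their pushed colorful polytopal KKMS theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Helly-type transversals and orthogonal stars}

A Helly-type theorem finds a transversal to a whole family of sets from transversals to its small subfamilies. In this note the small subfamilies are met by \emph{axis-parallel hyperplanes}
\[
 H_i(c):=\{y\in\R^d:y_i=c\}\qquad(i\in[d],\ c\in\R),
\]
and the whole family is to be met by an \emph{orthogonal star}
\[
 S_x:=H_1(x_1)\cup\cdots\cup H_d(x_d)\qquad(x\in\R^d).
\]
A hyperplane or a star is a \emph{transversal} to a family if it meets every member. Throughout, $d\ge1$ and connected sets are nonempty.

Kaiser and Rabinovich \cite{KR} showed that a finite family of compact connected sets has an orthogonal star transversal as soon as any $\lfloor\log_2(d+1)\rfloor+1$ or fewer of its members have an axis-parallel hyperplane transversal. They work with the $d$ coordinate projections of each set, which form a separated $d$-interval. Other piercing results for $d$-intervals are due to Tardos \cite{Tardos}, Kaiser \cite{Kaiser} and Alon \cite{Alon}, and more recently to Frick and Zerbib \cite{FZ} and Bar\'at, Gy\'arf\'as, and S\'ark\"ozy \cite{BGS}.

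\subsection{Colorful orthogonal stars with few colors}

Given families $\F_1,\ldots,\F_r$, called \emph{color classes}, a \emph{rainbow choice} consists of one set $F_j\in\F_j$ for each $j\in[r]$. The colorful Helly theorem of Lov\'asz (see \cite{Barany}) suggests the following question, raised by Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO}.

\begin{problem}\label{prob:colors}
What is the least number $c_d$ of color classes for which an axis-parallel hyperplane transversal to each rainbow choice forces an orthogonal star transversal to some class?
\end{problem}

Their main result is the bound $c_d\le\lfloor\log_2d\rfloor+2$. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.3]{MO}}]\label{thm:main}
Let $r=\lfloor\log_2d\rfloor+2$, and let $\F_1,\ldots,\F_r$ be finite nonempty families of compact connected subsets of $\R^d$. If every rainbow choice has an axis-parallel hyperplane transversal, then some $\F_j$ has an orthogonal star transversal.
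\end{theorem}

\subsection{KKM covers and a direct fixed point argument}

The only earlier proof that we know is the one in \cite{MO}. It turns the color classes into covers of the cube and applies a covering theorem for polytopes, which we now recall.

Let $P\subset\R^d$ be a polytope with $0\in\operatorname{int}P$. Faces are understood to be nonempty and include $P$ itself. A \emph{KKMS cover} assigns a set $A_\sigma\subseteq P$ to each face $\sigma$ so that $G\subseteq\bigcup_{\sigma\subseteq G}A_\sigma$ for each face $G$. The \emph{rainbow pushability} $\pi_r(P)$ is the largest possible probability that one facet contains all of $V_1,\ldots,V_r$, where these are independent random vertices of $P$ with $\sum_j\mathbb EV_j=0$.

\begin{theorem}[{Pushed colorful polytopal KKMS, \cite[Theorem~1.6]{MO}}]\label{thm:kkms}
Assume $\pi_r(P)<1$. Let $\{A^1_\sigma\},\ldots,\{A^r_\sigma\}$ be KKMS covers whose sets are all closed or all open in $P$, and fix points $y^j_\sigma\in\sigma$. Then some faces $\sigma_1,\ldots,\sigma_r$ satisfy
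\[
 \bigcap_{j=1}^rA^j_{\sigma_j}\ne\varnothing
 \qquad\text{and}\qquad
 \relint\conv\{y^1_{\sigma_1},\ldots,y^r_{\sigma_r}\}\subseteq\operatorname{int}P.
\]
\end{theorem}

In \cite{MO} this is obtained from labeled triangulations, a degree argument, a selection result of Carath\'eodory type, a passage to the limit, and a shrinking of open covers. An estimate for the pushability of the cube then gives Theorem~\ref{thm:main}.

Our proof of Theorem~\ref{thm:main} needs no covers, triangulations, limits or pushability. We attach a random rainbow choice to \emph{every} star $S_x$, and let $L_i$ and $R_i$ be the probabilities that the whole choice falls to the left and to the right of $H_i(x_i)$. The point is that $L_iR_i\le4^{-r}$ wherever the star is. It is therefore enough to move the star until $L_i=R_i$ for all $i$. For this we use our only outside result, Brouwer's theorem \cite{Brouwer}: \emph{a continuous map from a nonempty compact convex subset of $\R^d$ to itself has a fixed point}.

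Several ingredients come from earlier work. Weighting sets by their distance to a tentative transversal, and then equalizing weights by topology, is Kaiser's method for $d$-intervals \cite{Kaiser}; Bj\"orner, Matou\v{s}ek, and Ziegler \cite{BMZ} present it with Brouwer's theorem. For one color, Kaiser and Rabinovich already derive a logarithmic bound from a balanced system of sign vectors \cite[Lemma~4.3]{KR}. Independent sampling from the colors and the final union bound are taken from \cite[Theorem~4.1 and Lemma~2.2]{MO}, where the sampling follows the topological step. What we add is to sample first and to balance the probabilities $L_i$ and $R_i$ themselves.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:kkms}, which is independent of it, proves Theorem~\ref{thm:kkms} in the same manner. Section~\ref{sec:open} lists what remains open.

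\section{The main transversal theorem: weighting and balancing}\label{sec:main}

Say that a set $F$ is \emph{left} of $H_i(c)$ if $y_i<c$ for all $y\in F$, and \emph{right} of it if $y_i>c$ for all $y\in F$. A connected set that misses $H_i(c)$ is either left or right of it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no color class has an orthogonal star transversal.

\smallskip
\noindent\emph{Weighting.}
For every $x\in\R^d$, each class has a member that misses $S_x$ and so, being compact, has positive distance from $S_x$. Draw $F_1\in\F_1,\ldots,F_r\in\F_r$ independently, giving each $F\in\F_j$ a probability proportional to $\dist(F,S_x)$. The sets drawn miss $S_x$, so each is left or right of each $H_i(x_i)$. The probability that $F_j$ is left of $H_i(x_i)$ is
\[
 p_{ij}(x)=
 \sum_{\substack{F\in\F_j\\ F\text{ left of }H_i(x_i)}}\dist(F,S_x)
 \Bigg/\sum_{F\in\F_j}\dist(F,S_x).
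\]
This is continuous in $x$. Indeed, each distance is continuous, and a set $F$ enters or leaves the first sum only where $x_i=\max_{y\in F}y_i$, and there its term is zero. The probabilities that all $r$ sets are left of $H_i(x_i)$, and that all are right of it, are
\[
 L_i(x)=\prod_{j=1}^rp_{ij}(x)
 \qquad\text{and}\qquad
 R_i(x)=\prod_{j=1}^r\bigl(1-p_{ij}(x)\bigr).
\]
Since $p(1-p)\le1/4$, we have
\begin{equation}\label{eq:product}
 L_i(x)R_i(x)\le4^{-r}.
\end{equation}

\smallskip
\noindent\emph{Balancing.}
Choose $M$ so that all members of all classes lie in $(-M,M)^d$, and consider the continuous map
\[
 x\longmapsto\bigl(x_i+R_i(x)-L_i(x)\bigr)_{i\in[d]}.
\]
It changes $x_i$ by at most $1$ in absolute value, by exactly $-1$ if $x_i\ge M$, and by exactly $+1$ if $x_i\le-M$. Hence it sends the cube $[-M-1,M+1]^d$ into itself, and Brouwer's theorem gives a fixed point $x$. By \eqref{eq:product}, at this point
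\[
 L_i(x)=R_i(x)\le2^{-r}\qquad\text{for every }i\in[d].
\]

\smallskip
\noindent\emph{Counting.}
By hypothesis, whichever sets are drawn at $x$, some hyperplane $H_i(c)$ meets them all. They are then all left of $H_i(x_i)$ if $c<x_i$, and all right of it otherwise. The union bound gives
\[
 1\le\sum_{i=1}^d\bigl(L_i(x)+R_i(x)\bigr)\le\frac{d}{2^{r-1}}.
\]
But $2^{r-1}=2^{\lfloor\log_2d\rfloor+1}>d$, a contradiction.
\end{proof}

\begin{remark}
The value of $r$ was used only in the last line. For any $r\ge1$, the expected number of indices $i$ for which some $H_i(c)$ meets all the sets drawn at the fixed point is at most $d/2^{r-1}$. Thus the conclusion of Theorem~\ref{thm:main} holds for any number $r$ of colors, provided that every rainbow choice has hyperplane transversals in more than $d/2^{r-1}$ of the $d$ coordinate directions.
\end{remark}

\section{The pushed colorful polytopal KKMS theorem}\label{sec:kkms}

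Although Theorem~\ref{thm:kkms} is no longer needed for orthogonal stars, sampling first shortens its proof as well. Deriving KKMS from Brouwer's theorem is a known approach, see Krasa and Yannelis \cite{KY}, and averaging partitions of unity over the colors goes back to Gale \cite{Gale}. The last paragraph of the proof follows \cite[Proposition~3.2 and Lemma~3.3]{MO}. We write $\supp(x)$ for the smallest face of $P$ containing $x$.

\begin{proof}[Proof of Theorem~\ref{thm:kkms}]
We may assume that the covers are open: for small $\eps>0$, replacing finitely many compact sets by their open $\eps$-neighborhoods creates no new nonempty intersection.

Let $N^j_\sigma$ be the union of $P\setminus A^j_\sigma$ and all faces that do not contain $\sigma$. This is a nonempty closed set, and for $x\in P$,
\begin{equation}\label{eq:weights}
 \dist(x,N^j_\sigma)>0
 \quad\Longleftrightarrow\quad
 x\in A^j_\sigma\ \text{ and }\ \sigma\subseteq\supp(x).
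\end{equation}
For each $j$, the covering condition for the face $\supp(x)$ provides such a $\sigma$. We can therefore draw faces $\sigma_1,\ldots,\sigma_r$ independently, with $\Pr(\sigma_j=\sigma)$ proportional to $\dist(x,N^j_\sigma)$. The function
\[
 f(x):=\frac1r\sum_{j=1}^r\mathbb E\,y^j_{\sigma_j}
\]
is continuous on $P$, and $f(x)\in\supp(x)$ by \eqref{eq:weights} and convexity.

We claim that $f$ has a zero. If not, send $x$ to the point where the ray from the origin in direction $-f(x)$ meets $\partial P$. By Brouwer's theorem this map has a fixed point $x$. Then $x\in\partial P$ and the origin lies between $x$ and $f(x)$. A facet containing $x$ contains $\supp(x)$, hence $f(x)$, and hence the origin. This is impossible, which proves the claim.

Now draw the faces at a zero $x$ of $f$. Independently for each $j$, once $\sigma_j$ is drawn, draw a vertex $V_j$ of $\supp(y^j_{\sigma_j})$ with conditional mean $y^j_{\sigma_j}$. The $V_j$ are independent and $\sum_j\mathbb EV_j=rf(x)=0$. As $\pi_r(P)<1$, there is an outcome of positive probability in which no facet contains all the $V_j$. In this outcome $x\in\bigcap_jA^j_{\sigma_j}$ by \eqref{eq:weights}. Moreover, a facet meeting $\relint\conv\{y^1_{\sigma_1},\ldots,y^r_{\sigma_r}\}$ would contain this whole convex hull, hence every $\supp(y^j_{\sigma_j})$, and hence every $V_j$. So this relative interior lies in $\operatorname{int}P$.
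\end{proof}

\section{Open problems}\label{sec:open}

Our argument gives the same bound as \cite{MO} and does not settle Problem~\ref{prob:colors}. For $d=4$ and $r=3$ the final count reads $1\le1$, so it leaves open their question of whether $c_4$ is $3$ or $4$. It also says nothing on whether $c_d$ is unbounded.

One may also ask whether Theorem~\ref{thm:main} can be proved without any fixed point theorem. For the piercing bounds of Tardos and Kaiser, Alon \cite{Alon} avoids topology at the cost of a constant factor. We do not know a proof without topology that retains the number $\lfloor\log_2d\rfloor+2$ of colors.

\end{document}
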